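\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\WR}{\W\times\R}
\newcommand{\w}{\omega}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mc}{\mathfrak c}
\newcommand{\md}{\mathfrak d}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mr}{\mathfrak r}
\newcommand{\muk}{\mathfrak u}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
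\newcommand{\mL}{\mathcal L}
\newcommand{\mU}{\mathcal U}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Concave-convex ODEs: the possible bifurcation diagrams]
{Concave-convex nonautonomous scalar ordinary differential equations: the possible bifurcation diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Due\~nas, N\'u\~nez and Obaya attach four numbers $\lb_-,\lb^+,\mu^+,\mu_-$ to a coercive concave-convex family $x'=\mh(\wt,x)+\lb$. When $\lb_-<\mu^+\le\mu_-<\lb^+$, they describe its bifurcation diagram up to an undetermined repulsive set. We remove the order condition, and we determine how much freedom remains. For smooth periodic equations we obtain a complete classification: three elementary conditions are necessary and sufficient for a curve to be, up to reparametrization, the bifurcation diagram of an equation with four prescribed values. Each of these diagrams occurs over every compact base flow without fixed points, and this hypothesis on the base cannot be dropped. Moreover, whenever $\mu^+<\mu_-$, the dynamics of an arbitrary smooth scalar equation on a bounded band can be placed inside the attractor at any $\lb\in(\mu^+,\mu_-)$, again with the four values prescribed.
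\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the bifurcation problem
\begin{equation}\label{eq:main}
 x'=\mh(\wt,x)+\lb\,,\qquad \mh(\w,x)=\mc(\w)+\md(\w)\,x+\mg(\w,x)\,,
\end{equation}
where $(t,\w)\mapsto\wt$ is a continuous flow on a compact metric space $\W$, and $\mh$ is coercive, convex for $x\le0$ and concave for $x\ge0$, with $\md$ positive on average. An autonomous equation of this type has an S-shaped bifurcation diagram. We want to know which diagrams can appear when the equation depends on time.

The problem was introduced by Due\~nas et al.~\cite{dno}, following their work \cite{dno1} on the d-concave case, in which $\mh_x$ is concave. They compare \eqref{eq:main} with three simpler families. The linear part provides two values $\mu^+\le\mu_-$: its bounded solutions take both signs exactly when $\lb$ lies in $(\mu^+,\mu_-)$, an interval which we call the \emph{window}. The concave-linear and linear-convex parts provide two saddle-node values $\lb_-$ and $\lb^+$. The central bifurcation result of that paper, \cite[Theorem 4.4]{dno}, assumes that
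\begin{equation}\label{eq:order}
 \lb_-<\mu^+\le\mu_-<\lb^+,
\end{equation}
which is one of five possible orders. It shows that $\lb_-$ and $\lb^+$ are bifurcation points of \eqref{eq:main}, and that between them there are two attractive hyperbolic copies of the base, separated by a compact repulsive set. The structure of this set for $\lb$ in the window is left open, and only partial information is obtained for the other orders.

It is known that a single inflection point does not limit the number of hyperbolic solutions to three. The authors of \cite{dno} announce examples with more than three separated copies of the base, without presenting them. For periodically forced bistable equations, five periodic solutions appear in Berkolaiko and Grinfeld~\cite{bg}, and Hu and Chen~\cite{hc} have recently found seven for a piecewise linear concave-convex nonlinearity. Without the concave-convex restriction, the absence of any bound for polynomial equations of fixed degree goes back to Lins Neto~\cite{ln}. Our purpose is to determine the whole diagrams, and their exact relation with the four values.

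We obtain three results. Theorem~\ref{th:general} holds for any base flow and any order of the four values, and it contains \cite[Theorem 4.4]{dno}. It describes the dynamics for every $\lb$ outside the window, and it extends the description of the bistability range to the whole case $\lb_-<\lb^+$. For a minimal base, it also gives a necessary and sufficient condition for the upper branch to lose its hyperbolicity at $\lb_-$.

Theorem~\ref{th:class} is the main result. The periodic solutions of a periodic equation, for all the values of $\lb$, form a single curve $\lb=\Lambda(s)$: see Malta et al.~\cite{mst}. We characterize the curves which occur for given values $\lb_-,\lb^+,\mu^+,\mu_-$, in all five orders and with no nondegeneracy assumption. Roughly speaking, Theorem~\ref{th:general} fixes the two outer branches and the part of the curve outside the window, and the rest is arbitrary. Each admissible curve is realized over every base flow without fixed points. In particular, the four values force an S-shaped diagram if and only if $\mu^+=\mu_-$.

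Over an aperiodic base the diagram need not be given by a curve, and we do not list the diagrams of that kind. Theorem~\ref{th:univ} shows what such a list would involve: even under \eqref{eq:order}, every smooth scalar dynamics over the given base appears in the window.

The paper is organized as follows. Section~\ref{sec:2} fixes the hypotheses and states the results taken from \cite{dno}. Section~\ref{sec:3} contains the general bifurcation theorem. In Section~\ref{sec:4} we state the classification and prove the necessity of its conditions. Section~\ref{sec:5} is devoted to their sufficiency. There we prescribe a foliation of $\WR$ by copies of the base, and read the equation from it. The leaves are carried back and forth across the inflection point, and they spread exponentially on both sides of it. This spreading is what allows an arbitrary curve to fit in a window barely larger than its range. The nonlinear term $\mg$ of the resulting equations depends on $\w$, as \cite{dno} permits.

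\section{Framework and preliminary results}\label{sec:2}
\subsection{Scalar skewproduct flows}
Let $(t,\w)\mapsto\wt$ be a continuous flow on a compact metric space $\W$. For a function on $\W$ or on $\WR$, a prime denotes the derivative along the flow, and a subscript denotes a partial derivative in the real variable. The function is \emph{smooth} if all its iterated derivatives of both kinds exist and are continuous. It is of class $C^{0,1}$ if it is continuous together with its first derivative in the real variable. A dot denotes the derivative of a function of one real variable.

A family $x'=f(\wt,x)$ with $f$ of class $C^{0,1}$ induces a local skewproduct flow on $\WR$. An \emph{equilibrium} is a map $\mb\colon\W\to\R$ with invariant graph. If $\mb$ is continuous, then its graph $\{\mb\}$ is a \emph{copy of the base}, and its \emph{Lyapunov exponents} are the numbers $\int_\W f_x(\w,\mb(\w))\,dm$ for the ergodic measures $m$. A copy is \emph{hyperbolic attractive} (resp.~\emph{repulsive}) if it is uniformly exponentially stable as time increases (resp.~decreases). This happens if and only if all its exponents are negative (resp.~positive). Hyperbolic copies persist under perturbations for which $f$ and $f_x$ change little on compact sets. See \cite[Theorems 2.1 and 2.2]{dno}.

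We also use the following standard fact. If a continuous function $\psi$ on a compact flow has negative integral for every ergodic measure, then there are $C,c>0$ such that
\begin{equation}\label{eq:unif}
 \int_0^t\psi(\w{\cdot}r)\,dr\le C-c\,t\qquad\text{for all $\w$ and all $t\ge0$}\,.
\end{equation}

\subsection{Concave-convex families and their four values}
The following hypotheses on \eqref{eq:main} are those of \cite{dno}. In them, $m$ is an arbitrary ergodic measure on $\W$.
\begin{enumerate}[leftmargin=28pt,label=\textbf{cc\arabic*}]
\item\label{cc1} The maps $\mc$ and $\md$ are continuous, and $\mg$ is $C^{0,1}$.
\item\label{cc2} $\int_\W\md\,dm>0$.
\item\label{cc3} $\mh(\w,x)\to\mp\infty$ as $x\to\pm\infty$, uniformly in $\w$.
\item\label{cc4} $\mg(\w,0)=\mg_x(\w,0)=0$ and $x\,\mg(\w,x)\le0$ everywhere. For $m$-a.e.~$\w$, the inequality is strict for all $x\ne0$.
\item\label{cc5} For $m$-a.e.~$\w$, $\mg(\w,\cdot)$ is convex on $(-\infty,0]$ and concave on $[0,\infty)$.
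\item\label{cc6} For each compact interval $I\subset[0,\infty)$, there is a set of positive $m$-measure on which $\mg_x(\w,\cdot)$ decreases strictly on $I$ and increases strictly on $-I$.
\end{enumerate}
We call \eqref{eq:main} a \emph{concave-convex family} if \ref{cc1}--\ref{cc6} hold. Its flow is $\tau_\lb(t,\w,x)=(\wt,v_\lb(t,\w,x))$. Replacing $\mg$ by $0$, by $\mg^-:=\min(\mg,0)$ and by $\mg^+:=\max(\mg,0)$ gives the \emph{linear}, \emph{concave-linear} and \emph{linear-convex} families. We write the last two as $x'=\mh^\mp(\wt,x)+\lb$, with flows $\tau_\lb^\mp$. Thus $\mh^-\le\mh\le\mh^+$.

The next statement collects what we need from \cite[Propositions 3.2 and 4.3, Corollary 3.3, Theorems 3.4 and 3.5, and Remark 4.1]{dno}.

\begin{teor}\label{th:known}
Every concave-convex family has the following properties.
\begin{enumerate}[leftmargin=24pt,label=\rm(\roman*)]
\item The bounded solutions of the linear family form a repulsive hyperbolic copy $\{\mb_\lb\}$, and $\lb\mapsto\mb_\lb(\w)$ is affine and strictly decreasing.
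\item The bounded solutions of the concave-linear family lie on or above $\mb_\lb$. There are $\lb_*\le\lb_-$ such that some of its equations has a bounded solution if and only if $\lb\ge\lb_*$, and all of them do if and only if $\lb\ge\lb_-$. If $\w$ has a dense orbit, then its equation has none for $\lb<\lb_-$.
\item For $\lb\ge\lb_-$, the lowest and highest bounded solutions of that family define $\tau_\lb^-$-equilibria $\mr_\lb^-\le\ma_\lb^-$, which are lower and upper semicontinuous respectively. The solutions below $\mr_\lb^-$ tend to $-\infty$, the maps $\ma_\lb^-$ and $-\mr_\lb^-$ increase with $\lb$, and $\inf_\W(\ma^-_{\lb_-}-\mr^-_{\lb_-})=0$. For $\lb>\lb_-$, $\{\mr_\lb^-\}$ and $\{\ma_\lb^-\}$ are disjoint hyperbolic copies, repulsive and attractive, which vary continuously with $\lb$, and the solutions above $\mr_\lb^-$ approach $\ma_\lb^-$.
\item The bounded $\tau_\lb$-orbits form the global attractor $\mA_\lb=\{\ml_\lb(\w)\le x\le\muk_\lb(\w)\}$. The map $\lb\mapsto\muk_\lb(\w)$ is strictly increasing and right-continuous. For $\lb>\lb_-$, $\{\muk_\lb\}$ is an attractive hyperbolic copy which varies continuously with $\lb$, and $\muk_\lb\ge\ma_\lb^-$.
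\end{enumerate}
\end{teor}

The change $(x,\lb)\mapsto(-x,-\lb)$ preserves \ref{cc1}--\ref{cc6}, so each statement has a \emph{mirror statement}. In particular, the linear-convex family provides values $\lb^+\le\lb^*$, and equilibria $\ma_\lb^+\le\mr_\lb^+\le\mb_\lb$ for $\lb\le\lb^+$. For $\lb<\lb^+$, $\{\ml_\lb\}$ is an attractive hyperbolic copy with $\ml_\lb\le\ma_\lb^+$. Finally, we set
\[
 \mu^+:=\max\{\lb\mid\mb_\lb\ge0\}\,,\qquad\mu_-:=\min\{\lb\mid\mb_\lb\le0\}\,,
\]
and call $(\lb_-,\lb^+,\mu^+,\mu_-)$ the \emph{four values} of the family. They always satisfy
\begin{equation}\label{eq:four}
 \mu^+\le\mu_-\,,\qquad\lb_-<\mu_-\,,\qquad\mu^+<\lb^+.
\end{equation}
The first inequality is clear. For $\lb=\mu_-$, $\{\mb_\lb\}$ is a hyperbolic $\tau_\lb^-$-copy, and its persistence gives the second one. The third one is the mirror of the second.

Since $\mh=\mh^-$ and $\mh_x=\mh_x^-$ for $x\ge0$, the flows $\tau_\lb$ and $\tau_\lb^-$ have the same nonnegative equilibria, with the same exponents. In particular,
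\begin{equation}\label{eq:ua}
 \muk_\lb=\ma_\lb^-\qquad\text{whenever }\ma_\lb^-\ge0\,.
\end{equation}

\section{The global bifurcation diagram without order conditions}\label{sec:3}
Let $\mL_\lb$ be the set of points $(\w,x)$ such that $v_\lb(t,\w,x)-\ml_\lb(\wt)\to0$ as $t\to\infty$, and define $\mU_\lb$ in the same way from $\muk_\lb$. The proof of the next result develops the comparison arguments of \cite[Section 4]{dno}.

\begin{teor}\label{th:general}
The following statements and their mirror statements hold for every concave-convex family.
\begin{enumerate}[leftmargin=24pt,label=\rm(\roman*)]
\item If $\lb<\lb^+$, then $\mL_\lb\supseteq\{x<\mr_\lb^+(\w)\}$.
\item Let $\lb\le\mu^+$. A point is outside $\mL_\lb$ if and only if its forward $\tau_\lb^-$-orbit is bounded. In that case this orbit is also its forward $\tau_\lb$-orbit, and it lies in $\{x\ge\mb_\lb(\w)\}$. Moreover:
\begin{enumerate}[leftmargin=20pt,label=\rm(\alph*)]
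\item If $\lb<\lb_*$, then $\mA_\lb$ is the attractive hyperbolic copy $\{\ml_\lb\}$.
\item If $\lb<\lb_-$ and $\w$ has a dense orbit, then $\muk_\lb(\wt)-\ml_\lb(\wt)\to0$ as $t\to\infty$.
\item If $\lb\ge\lb_-$, then $\muk_\lb=\ma_\lb^-$ and $\mL_\lb=\{x<\mr_\lb^-(\w)\}$. If $\lb>\lb_-$, then $\ml_\lb<\mr_\lb^-<\muk_\lb$ define three hyperbolic $\tau_\lb$-copies, and $\mU_\lb=\{x>\mr_\lb^-(\w)\}$.
\end{enumerate}
\item If $\lb_-\le\lb<\lb^+$, then $\mL_\lb=\{x<\mm_\lb^+(\w)\}$ for a lower semicontinuous $\tau_\lb$-equilibrium with $\mr_\lb^+\le\mm_\lb^+\le\mr_\lb^-$. The map $\lb\mapsto\mm_\lb^+(\w)$ is right-continuous and strictly decreasing, and $\int_\W\mh_x(\w,\mm_\lb^+(\w))\,dm\ge0$ for every ergodic $m$. If $\lb_-<\lb<\lb^+$ and $\mm_\lb^-$ is the mirror equilibrium, then $\mm_\lb^+\le\mm_\lb^-$, and the complement of $\mL_\lb\cup\mU_\lb$ is the compact invariant set $\{\mm_\lb^+(\w)\le x\le\mm_\lb^-(\w)\}$.
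\item Let $\W$ be minimal. Then $\muk_{\lb_-}$ fails to define an attractive hyperbolic copy if and only if $\ma_{\lb_-}^-\ge0$, and in this case $\muk_\lb=\ma_\lb^-$ for all $\lb\ge\lb_-$.
\end{enumerate}
\end{teor}

\begin{proof}
(i) Take $R$ with $\ml_\lb>-R$, and for $\ep\ge0$ define the continuous function
\[
 \psi_\ep(\w):=\max\{\mh_x(\w,x)\mid-R\le x\le\ma_\lb^+(\w)+\ep\}\,.
\]
Let $m$ be ergodic. For $m$-a.e.~$\w$, $\mh_x(\w,\cdot)\le\mh_x^+(\w,\cdot)$ and the latter map is nondecreasing. Hence $\int_\W\psi_0\,dm\le\int_\W\mh_x^+(\w,\ma_\lb^+(\w))\,dm<0$. So \eqref{eq:unif} holds for $\psi_0$, and therefore for $\psi_\ep$ if $\ep>0$ is small.

A solution starting below $\mr_\lb^+$ is bounded from above by a solution of the linear-convex family which approaches $\ma_\lb^+$. Thus it eventually remains between $-R$ and $\ma_\lb^++\ep$, as $\ml_\lb$ does. By the mean value theorem and \eqref{eq:unif}, its distance to $\ml_\lb$ tends to $0$.
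\smallskip

(ii) By \eqref{eq:four}, $\lb<\lb^+$. Since $\mb_\lb\ge0$, it is a $\tau_\lb^+$-equilibrium, and so $\mb_\lb=\mr_\lb^+>\ml_\lb$. Consider the forward orbits of a point for $\tau_\lb$ and for $\tau_\lb^-$. If one of them stays in $\{x\ge\mb_\lb(\w)\}$, where $\mh=\mh^-$, then they coincide, they are bounded, and the point is not in $\mL_\lb$. Otherwise both get strictly below $\mb_\lb$. Then the point is in $\mL_\lb$ by (i), and its $\tau_\lb^-$-orbit tends to $-\infty$ by comparison with the linear family. This proves the first assertions.

In case (a), no forward $\tau_\lb^-$-orbit is bounded, since its omega-limit set would consist of bounded orbits. Hence $\mL_\lb=\WR$. The alpha-limit set of a point $(\w,x)\in\mA_\lb$ is compact and invariant, so it meets $\{\ml_\lb\}$. The uniform exponential stability of this copy then forces $x=\ml_\lb(\w)$.

In case (b), if $(\w,\muk_\lb(\w))$ were not in the invariant set $\mL_\lb$, then its full orbit would be a bounded $\tau_\lb^-$-orbit, against Theorem~\ref{th:known}(ii). Finally, (c) follows from the first assertions, Theorem~\ref{th:known}(iii) and \eqref{eq:ua}, since $\mr_\lb^-\ge\mb_\lb\ge0$.
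\smallskip

(iii) Since $\mh\ge\mh^-$, a solution starting on or above $\mr_\lb^-$ stays there, and $\mr_\lb^-\ge\mr_\lb^+>\ml_\lb$. So it does not approach $\ml_\lb$. On the other hand, (i) shows that
\[
 (\w,x)\in\mL_\lb\quad\Longleftrightarrow\quad v_\lb(t,\w,x)<\mr_\lb^+(\wt)\ \text{ for some }t\ge0\,.
\]
The right-hand condition is open in $(\w,x,\lb)$, and it is preserved when $x$ or $\lb$ decreases. This gives $\mm_\lb^+$, its bounds and its lower semicontinuity, and shows that it is nonincreasing and right-continuous in $\lb$. It is an equilibrium because $\mL_\lb$ is invariant. If $\lb_1<\lb_2$ and $\mm^+_{\lb_1}(\w)=\mm^+_{\lb_2}(\w)$, then $\mm^+_{\lb_1}(\wt)<\mm^+_{\lb_2}(\wt)$ for $t>0$, which is impossible.

Suppose that one of the integrals in the statement is negative. Birkhoff's theorem gives a point $\w$ with $\int_0^t\mh_x(\w{\cdot}r,\mm_\lb^+(\w{\cdot}r))\,dr\le C-c\,t$ for all $t\ge0$, where $c>0$. As $\mh_x$ is uniformly continuous on compact sets, the solution $\mm_\lb^+(\wt)$ then attracts those starting close to it. This is false for those starting below it.

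The last assertion holds because the open sets $\mL_\lb$ and $\mU_\lb$ are disjoint.
\smallskip

(iv) If $\ma_{\lb_-}^-\ge0$, then \eqref{eq:ua} applies to all $\lb\ge\lb_-$. If $\muk_{\lb_-}$ defined a hyperbolic copy for $\tau_{\lb_-}$, it would also define one for $\tau_{\lb_-}^-$, and its persistence would contradict Theorem~\ref{th:known}(ii).

Assume now that $\ma_{\lb_-}^-$ takes a negative value. By upper semicontinuity, $\mr:=\mr_{\lb_-}^-$ is negative on a nonempty open set, which every orbit visits. Let $\mK$ be the union of the bounded $\tau_{\lb_-}$-orbits contained in $\{x\ge\mr(\w)\}$. This set is compact and invariant, its fibers are intervals, and it contains the graph of $\muk_{\lb_-}$. Let $\bar m$ be an ergodic measure on $\mK$, and put $z:=x-\mr(\w)$.

Along an orbit, $z$ remains positive once it is positive. So either $z=0$ a.e.~or $z>0$ a.e. In the first case $\mg^+(\w,\mr(\w))=0$ a.e., against \ref{cc4}. Hence, almost everywhere,
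\[
 \frac{z'}{z}=\frac{\mh(\w,x)-\mh^-(\w,\mr(\w))}{z}
 \ge\frac{\mh^-(\w,x)-\mh^-(\w,\mr(\w))}{z}\ge\mh_x^-(\w,x)\ge\mh_x(\w,x)\,.
\]
The function $z'/z$ is bounded from below, and it has zero mean by Birkhoff's and Poincar\'e's theorems. Thus $\int_\mK\mh_x\,d\bar m\le0$.

Suppose that equality holds. Then, almost everywhere, $x\ge0$ and $\mh^-(\w,\cdot)$ is affine on $[\mr(\w),x]$. By \ref{cc4}, this forces $x=0$ or $\mr(\w)\ge0$. Along a typical orbit these two conditions define disjoint closed sets of times which cover $\R$, and the second set is not $\R$. So $x=0$ a.e., and \ref{cc2} gives $\int_\mK\mh_x\,d\bar m>0$, a contradiction.

Therefore \eqref{eq:unif} applies to $\mh_x$ on $\mK$. The flow maps the fibers of $\mK$ onto one another and contracts them at a uniform exponential rate, so they are points. Hence $\mK=\{\muk_{\lb_-}\}$ is an attractive hyperbolic copy.
\end{proof}

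\begin{nota}
Under \eqref{eq:order}, point (ii) covers all $\lb\le\lb_-$, and $\ma_\lb^-\ge\mb_{\lb_-}\ge0$ for $\lb\ge\lb_-$. So (i)--(iii), \eqref{eq:ua} and their mirror statements give \cite[Theorem 4.4]{dno}. Point (iii) needs only $\lb_-<\lb^+$, which holds in four of the five orders of \cite[Section 4.2]{dno}. The other points hold in all five.
\end{nota}

\section{Classification of the bifurcation curves}\label{sec:4}
\begin{defi}
A smooth map $\Lambda\colon\R\to\R$ is a \emph{bifurcation curve} of \eqref{eq:main} if there is a smooth map $X\colon\WR\to\R$ with $X_s>0$ and $X(\w,\R)=\R$ for all $\w$, such that
\begin{equation}\label{eq:leaf}
 X'(\w,s)=\mh(\w,X(\w,s))+\Lambda(s)\,.
\end{equation}
The $\tau_{\Lambda(s)}$-copy $\{X(\cdot,s)\}$ is the \emph{leaf} $s$. Two smooth curves are \emph{equivalent} if $\Lambda_1=\Lambda_2\circ\varphi$ for an increasing homeomorphism $\varphi$ of $\R$ which maps the critical set of $\Lambda_1$ onto that of $\Lambda_2$.
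\end{defi}

A bifurcation curve describes the dynamics for all $\lb$, since the change $x=X(\wt,s)$ takes \eqref{eq:main} to
\begin{equation}\label{eq:s}
 s'=\frac{\lb-\Lambda(s)}{X_s(\wt,s)}\,.
\end{equation}
Differentiating \eqref{eq:leaf} shows that the Lyapunov exponents of the leaf $s$ are the numbers $-\dot\Lambda(s)\int_\W X_s(\w,s)^{-1}dm$. So this leaf is hyperbolic attractive if $\dot\Lambda(s)>0$, hyperbolic repulsive if $\dot\Lambda(s)<0$, and nonhyperbolic otherwise. Equivalent curves give the same diagram, including the type of each leaf.

If $\W$ is a periodic orbit, then every smooth concave-convex family has a bifurcation curve. Indeed, the value after one period of the solution through $(\w,x)$ is a smooth function of $\lb$ with positive derivative and range $\R$. So exactly one $\lb$, depending smoothly on $(\w,x)$, makes this solution periodic, and these periodic solutions are the leaves. This is a particular case of the fibers of \cite[Theorem 1.2 and Lemma 1.3]{mst}.

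\begin{teor}\label{th:class}
Assume that the flow on $\W$ has no fixed points. Let $\Lambda\colon\R\to\R$ be smooth, and let $\lb_-,\lb^+,\mu^+,\mu_-$ be real numbers. There exists a smooth concave-convex family over $\W$ with these four values and with a bifurcation curve equivalent to $\Lambda$ if and only if \eqref{eq:four} holds and there are $p<q$ such that:
\begin{enumerate}[leftmargin=24pt,label=\textup{\textbf{b\arabic*}}]
\item\label{b1} $\Lambda(p)=\lb^+$, $\Lambda(q)=\lb_-$, $\dot\Lambda>0$ outside $[p,q]$, and $\Lambda(\pm\infty)=\pm\infty$;
\item\label{b2} $\dot\Lambda(s)<0$ for every $s\in(p,q)$ with $\Lambda(s)\notin(\mu^+,\mu_-)$;
\item\label{b3} if $\lb^+\ge\mu_-$, then $\dot\Lambda<0$ on some interval $(p,p+\ep)$; and if $\lb_-\le\mu^+$, then $\dot\Lambda<0$ on some interval $(q-\ep,q)$.
\end{enumerate}
In particular, these conditions describe all the bifurcation diagrams of smooth periodic concave-convex equations.
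\end{teor}

Condition \ref{b3} follows from \ref{b2} unless $\lb^+=\mu_-$ or $\lb_-=\mu^+$. The same construction will prove the next result.

\begin{teor}\label{th:univ}
Assume that the flow on $\W$ has no fixed points. Let four numbers satisfy \eqref{eq:four}, let $\mu^+<\lb_0<\mu_-$, and let $\phi\colon\WR\to\R$ be any smooth map supported in a band $\W\times[-R,R]$. Then there is a smooth concave-convex family over $\W$ with these four values for which a smooth change of variable $x=X(\wt,s)$, with $X_s>0$, takes the equation with $\lb=\lb_0$ to $s'=\phi(\wt,s)$ on $\W\times[-R,R]$.
\end{teor}

Thus every compact invariant set of every smooth scalar family over $\W$ occurs, up to smooth conjugacy, within the repulsive set of \cite[Theorem 4.4]{dno} for a suitable family satisfying \eqref{eq:order}.

\begin{coro}\label{coro}
Assume that the flow on $\W$ has no fixed points.
\begin{enumerate}[leftmargin=24pt,label=\rm(\roman*)]
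\item A smooth map $\Lambda$ is equivalent to a bifurcation curve of some smooth concave-convex family if and only if $\Lambda(\pm\infty)=\pm\infty$ and its critical set is bounded.
\item Let four numbers satisfy \eqref{eq:four}, let $I\subset(\mu^+,\mu_-)$ be a compact interval, and let $k\ge1$. There is a smooth concave-convex family with these four values which has at least $k$ disjoint attractive hyperbolic copies of the base for every $\lb\in I$.
\end{enumerate}
\end{coro}

\begin{proof}
The conditions in (i) are necessary by \ref{b1}. If they hold, take $(p,q)$ containing the critical set, and a window containing $\Lambda([p,q])$. For (ii), take a curve satisfying \ref{b1}--\ref{b3} which crosses $I$ at least $k$ times with positive slope.
\end{proof}

\begin{nota}
The hypothesis on the base is necessary. If $\w_0$ is a fixed point, then the Dirac measure at $\w_0$ is ergodic, so $\mh(\w_0,\cdot)$ has exactly two critical points. Hence there are at most three disjoint copies of the base for each $\lb$, and any bifurcation curve $\Lambda=-\mh(\w_0,X(\w_0,\cdot))$ is S-shaped.
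\end{nota}

\begin{proof}[Proof of the necessity in Theorem~\ref{th:class}]
The conditions are invariant under equivalence, so we may assume \eqref{eq:leaf}. We already know \eqref{eq:four}. Evaluating \eqref{eq:leaf} at a point where $X(\cdot,s)$ attains its minimum, and using \ref{cc3}, we get $\Lambda(\pm\infty)=\pm\infty$. By \eqref{eq:s}, $\ml_\lb$ and $\muk_\lb$ are the leaves $\min\Lambda^{-1}(\lb)$ and $\max\Lambda^{-1}(\lb)$. Define
\[
 p:=\min\Lambda^{-1}(\lb^+)\,,\qquad q:=\max\Lambda^{-1}(\lb_-)\,.
\]
By Theorem~\ref{th:known}(iv), the leaves $s>q$ are the attractive hyperbolic copies $\{\muk_\lb\}$ with $\lb>\lb_-$. This and its mirror statement prove \ref{b1}. They also give, in the limit, $X(\cdot,q)\ge\mb_{\lb_-}$ and $X(\cdot,p)\le\mb_{\lb^+}$. The rest follows from two observations.

First, \emph{$X(\cdot,q)$ and $\mb_{\lb_-}$ do not coincide along any forward orbit.} Otherwise $\mg(\cdot,X(\cdot,q))$ vanishes on an omega-limit set. For an ergodic measure $m$ supported there, \ref{cc4} gives $X(\cdot,q)=0$ a.e. Then the leaf $q$ has the exponent $\int_\W\md\,dm>0$, against $\dot\Lambda(q)\ge0$.

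Second, \emph{if $s<q$ and $X(\cdot,s)\ge0$, then $\dot\Lambda(s)<0$.} Put $\lb:=\Lambda(s)$. The leaves $s$ and $q$ are disjoint copies for $\tau_\lb^-$ and $\tau_{\lb_-}^-$ respectively. So $\lb\ge\lb_-$, and equality is excluded by $\inf_\W(\ma^-_{\lb_-}-\mr^-_{\lb_-})=0$. By \eqref{eq:ua}, $\ma_\lb^-=\muk_\lb$ is a leaf above the leaf $q$. No orbit of the leaf $s$ approaches it, so the leaf $s$ is the repulsive copy $\{\mr_\lb^-\}$.

If $p\ge q$, then $\lb^+\ge\lb_-$ and $X(\cdot,p)\le\mb_{\lb^+}\le\mb_{\lb_-}\le X(\cdot,q)\le X(\cdot,p)$. This contradicts the first observation, so $p<q$.

If $s\in(p,q)$ and $\lb:=\Lambda(s)\le\mu^+$, then $\ml_\lb$ is a leaf below the leaf $p$, so the leaf $s$ does not meet $\mL_\lb$. By Theorem~\ref{th:general}(ii) it is nonnegative, and the second observation applies. Together with the mirror argument, this proves \ref{b2}.

Finally, let $\lb_-\le\mu^+$, so that $X(\cdot,q)\ge\mb_{\lb_-}\ge0$. Since $\mg\le0$ for $x\ge0$, an equality $X(\w,q)=\mb_{\lb_-}(\w)$ would propagate along the forward orbit of $\w$. Hence $X(\cdot,q)>0$, and the second observation applies to all $s<q$ close to $q$. This and the mirror argument prove \ref{b3}.
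\end{proof}

\section{Concave-convex families with a prescribed diagram}\label{sec:5}
Throughout this section the flow on $\W$ has no fixed points.

\subsection{Two auxiliary results}
The first lemma provides a substitute for a periodic motion.

\begin{lema}\label{lem:sweep}
For each $T>0$ there are $N\ge1$ and smooth maps $\vartheta\colon\W\to[-1,1]$ and $\psi_\pm\colon\W\to[0,\infty)$ with the following properties. The map $\psi_\pm$ vanishes outside $\{\vartheta=\pm1\}$. For every $\w$, we have $\int_0^T\psi_\pm(\wt)\,dt\ge1$, and $[0,T]$ is the union of at most $N$ intervals on which $t\mapsto\vartheta(\wt)$ is monotone.
\end{lema}

\begin{proof}
By the Bebutov--Kakutani theorem \cite{ka}, a compact metric flow without fixed points embeds equivariantly in the shift flow on $C(\R,[0,1])$. Hence there is a continuous map $f\colon\W\to\R$ which is not constant on any orbit. Put $f_1(\w):=\int_\R e^{-t^2}f(\wt)\,dt$. The maps $t\mapsto f_1(\wt)$ extend to entire functions which depend continuously on $\w$. They are nonconstant, since the Fourier transform of the Gaussian has no zeros. By compactness, their oscillation on $[0,T]$ is at least some $c>0$.

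The map $f_2:=\sin(2\pi f_1/c)$ therefore takes both values $\pm1$ on every orbit segment of length $T$. By Hurwitz's theorem and compactness, the number of zeros of $f_2'$ on such a segment is uniformly bounded. Take $\vartheta:=\zeta\circ f_2$, where $\zeta$ is smooth and nondecreasing, with $\zeta(u)=\pm1$ for $\pm u\ge1/2$. Take for $\psi_\pm$ a large multiple of a smooth function of $f_2$ which is positive for $\pm f_2>1/2$ and zero otherwise.
\end{proof}

\begin{lema}\label{lem:lin}
Let $k,j\colon\W\to\R$ be smooth, with $\int_0^Tk(\wt)\,dt\ge1$ for all $\w$. Then
\[
 J(\w):=\int_{-\infty}^0\exp\Big(-\int_t^0k(\w{\cdot}r)\,dr\Big)\,j(\wt)\,dt
\]
is a smooth solution of $J'+kJ=j$, and $|J|+|J'|\le C\sup|j|$, where $C$ depends only on $T$ and $\sup|k|$. If $k\ge0$, then $|J|\le2\sup_\w\int_0^T|j(\wt)|\,dt$.
\end{lema}

\begin{proof}
Split the integral into intervals of length $T$, and use $\sum_{i\ge0}e^{-i}<2$. The equation follows by differentiation, and the smoothness follows from the equation.
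\end{proof}

\subsection{The construction}
\begin{proof}[Proof of the sufficiency in Theorem~\ref{th:class}, and of Theorem~\ref{th:univ}]
Fix a smooth map $E$ which vanishes on $(-\infty,0]$, with $\ddot E>0$ on $(0,\infty)$ and $\ddot E=1$ on $[1,\infty)$. As $k$ ranges over $(0,\infty)$, so does $\max_x(x-kE(x))$.

If $\mu^+=\mu_-=:\mu$, then $\lb_-<\mu<\lb^+$ and $\dot\Lambda<0$ on $(p,q)$. In this case the autonomous map $\mh(x)=-\mu+x-k_1E(x)+k_2E(-x)$ has the required properties for suitable $k_1,k_2>0$.

From now on, $\mu^+<\mu_-$, and we prove both theorems at once. For Theorem~\ref{th:class} we put $\phi:=0$. For Theorem~\ref{th:univ} we choose any curve $\Lambda$ which satisfies \ref{b1}--\ref{b3} and is equal to $\lb_0$ on a subinterval of $(p,q)$. The symbols $\lb_-,\lb^+,\mu^+,\mu_-$ denote the prescribed numbers. The four values of the family under construction will carry a hat.
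\smallskip

\textsc{Step 1. Normalization of the curve.}
Consider the set of $s\in[p,q]$ with $\Lambda(s)\le\mu^+$. By \ref{b2}, it is empty if $\lb_->\mu^+$, and then we put $\bar q:=q$. Otherwise it is an interval $[s_1,q]$, and by \ref{b2} and \ref{b3} we can take $\bar q<s_1$, close to $s_1$, with $\dot\Lambda<0$ on $[\bar q,q)$. Define $\bar p$ symmetrically. Then $\bar p<\bar q$ and $\Lambda([\bar p,\bar q])\subset(\mu^+,\mu_-)$.

On $[-1,1]$ we set $V:=\Lambda\circ\varphi$, where $\varphi\colon[-1,1]\to[\bar p,\bar q]$ is a smooth bijection with $\dot\varphi>0$ on $(-1,1)$. If $\dot\Lambda(\bar q)\ne0$, we choose $\varphi$ so that $V$ is affine near $1$. Otherwise we take $\varphi(u)=\bar q-e^{-2/(1-u)}$ near $1$. For $u>1$ we put
\[
 V(u):=V(1)+\dot V(1)(u-1)+kE(u-1)\,,\qquad k>0\,.
\]
If $\bar q<q$, then $\dot V(1)<0$, and we choose $k$ so that $\min_{u\ge1}V(u)=\lb_-$. We proceed symmetrically at $-1$. For Theorem~\ref{th:univ} we also arrange that $V=\lb_0$ near $0$.

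The smooth curve $V$ is equivalent to $\Lambda$. It satisfies $u\,\ddot V(u)>0$ for $|u|>1$, and
\begin{equation}\label{eq:flat}
 V^{(i)}(u)=O\big(e^{-1/(1-|u|)}\big)\quad\text{on $(-1,1)$, for each $i\ge2$}\,.
\end{equation}
Its right end is of one of two types. Either it is \emph{critical}: $\dot V(u_*)=0$ and $V(u_*)=\lb_-$ for some $u_*\ge1$. Or it is \emph{regular}: $V(1)=\lb_-$, and $\dot V>0$ on $[u_0,\infty)$ for some $u_0\in(0,1)$. The same applies to the left end, with $\lb^+$.

In order to reach the four values exactly, we introduce a parameter $P=(\lb_1,\lb_2,\mu_1,\mu_2)$. It ranges over a closed cube $Q$ of half side $\rho_0$ centered at $P_0:=(\lb_-,\lb^+,\mu^+,\mu_-)$. The first (resp.~second) coordinate is omitted if the right (resp.~left) end is critical. If the right end is regular, we add to $V$ the product of $\lb_1-\lb_-$ and a fixed smooth function which passes from $0$ to $1$ within a compact subinterval of $(u_0,1)$. Thus $V(1)=\lb_1$. A regular left end is treated symmetrically.

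We fix $\rho_0$ so small that all the resulting curves, still called $V$, are equivalent to $\Lambda$, keep a positive slope where they were modified, and satisfy $V([-1,1])\subset[\mu_1+\rho_0,\mu_2-\rho_0]$. For a regular right end we also fix $u_1\in(u_0,1)$ with $V(u_1)\ge\lb_1-\rho_0$ for all $P$. In what follows, all the functions depend continuously on $P$, and all the constants and limits are uniform in $P\in Q$.
\smallskip

\textsc{Step 2. The foliation.}
We use positive constants $M,T,\delta,\ep,L$, to be chosen in this order, with $L$ large. Let $N,\vartheta,\psi_\pm$ be given by Lemma~\ref{lem:sweep}, and put
\[
 \theta:=L\vartheta\,,\qquad a:=\sqrt{1+(\theta')^2}\,,\qquad z:=s-\theta(\w)\,,
\]
\[
 j(\w,r):=\Big(\delta\,a\,\sech\frac{r-\theta}{2}+M\Big)\tanh(r-\theta)\,.
\]
Since $a\le1+|\theta'|$, we have $\int_0^T|j(\wt,r)|\,dt\le(\delta+M)\,T+2\pi N\delta$. Given $M$, we take $T:=1/(400(M+1))$ and then $\delta:=1/(800\pi N)$. Lemma~\ref{lem:lin} provides smooth maps $J_\pm(\w,r)$ with
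\[
 J_\pm'+\psi_\pm J_\pm=j\,,\qquad|J_\pm|\le1/100\,.
\]
Define
\[
 n(\w,s):=\tanh z-\int_{-L}^{\theta}\sech^2(s-r)\,J_-(\w,r)\,dr-\int_{\theta}^{L}\sech^2(s-r)\,J_+(\w,r)\,dr\,.
\]
Then $|n-\tanh z|\le1/50$, and $n_s$ and $n_{ss}$ are bounded by absolute constants. The first interval of integration is degenerate when $\psi_-\ne0$, and the second one when $\psi_+\ne0$. Therefore
\begin{equation}\label{eq:n}
 n'=-B\,\theta'\sech^2z-\int_{-L}^{L}\sech^2(s-r)\,j(\w,r)\,dr\,,
\end{equation}
where $B(\w):=1+J_-(\w,\theta)-J_+(\w,\theta)\in[0.98,1.02]$.

Let $\chi(s):=\chi_0(L-|s|)$, where $\chi_0(t)$ is a fixed smooth nondecreasing map equal to $0$ for $t\le0$, to $e^{-1/t}$ on $(0,1/2]$, and to $1$ for $t\ge1$. We take $L$ so large that $\chi=1$ on the support of $\phi$. Put
\[
 w(\w,s):=\int_\theta^s\chi(r)\,n(\w,r)\,dr\,,\quad Y(\w,s):=\int_\theta^se^{w(\w,r)}dr\,,\quad\Gamma(s):=\ep L\,V(s/L)\,.
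\]
Each $Y(\w,\cdot)$ is an increasing diffeomorphism of $\R$, affine on each of the half-lines $\pm s\ge L$. For $|s|\le L$,
\begin{equation}\label{eq:w}
 w\ge\log\cosh z-2-|z|/50\ge0.9\,|z|-3\,.
\end{equation}
By \eqref{eq:flat}, $\Gamma_{ss}/\chi$ is smooth on $[-L,L]$ and flat at $\pm L$. On this interval, $\Gamma_s$, $\Gamma_{ss}/\chi$ and $(\Gamma_{ss}/\chi)_s$ are bounded by $\ep$ times a constant which depends only on $V$.

We define a smooth map $F$, and the family that we will study, by
\begin{equation}\label{eq:F}
 F(\w,Y(\w,s)):=Y'+Y_s\,\phi-a\,\Gamma(s)\,,\qquad y'=F(\wt,y)+\ep L\,a(\wt)\,\lb\,.
\end{equation}
The change $y=Y(\wt,s)$ takes this family to
\begin{equation}\label{eq:sphi}
 s'=\phi(\wt,s)+\ep L\,a\,e^{-w}\big(\lb-V(s/L)\big)\,.
\end{equation}

\textsc{Step 3. There is only one inflection point.}
Differentiating \eqref{eq:F} gives
\begin{equation}\label{eq:Fy}
 F_y(\w,Y(\w,s))=w'+n\,\phi+\phi_s-a\,\Gamma_s\,e^{-w}.
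\end{equation}
For $|s|>L$, the $s$-derivative of \eqref{eq:Fy} is $-a\,\Gamma_{ss}\,e^{-w}$, which has the sign of $-s$. For $|s|\le L$, it is $\chi\,\Psi\sech^2z$, where
\begin{equation}\label{eq:Psi}
 \Psi:=\cosh^2z\,\Big(n'+(n\,\phi+\phi_s)_s+a\,e^{-w}\big(n\,\Gamma_s-\Gamma_{ss}/\chi\big)\Big).
\end{equation}
We claim that $\Psi_s<0$. By \eqref{eq:n},
\[
 (n'\cosh^2z)_s=-2\cosh z\int_{-L}^L\frac{\sinh(r-\theta)\,j(\w,r)}{\cosh^3(s-r)}\,dr
 \le-c_0\big(\delta\,a\,e^{3|z|/2}+Me^{2|z|}\big)
\]
for an absolute constant $c_0>0$. To see the inequality, note that the integrand is nonnegative, and keep only the points $r\in[-L,L]$ with $|r-s|\le2$ and $|r-\theta|\ge1/2$. They form a set of length at least $1$.

The second term of \eqref{eq:Psi} contributes at most $C_\phi\,e^{2|z|}$ to $\Psi_s$. By \eqref{eq:w}, the third one contributes at most $C_V\,\ep\,a\,e^{1.1|z|}$. Here $C_\phi>0$ depends only on $\phi$, and $C_V>0$ only on $V$. We enlarge $C_V$ so that also $|\Gamma_s\,e^{-w}|\le C_V\ep$ on $[-L,L]$. Now we fix $M:=C_\phi/c_0$, which determines $T$ and $\delta$, and we fix $\ep$ with $C_V\ep\le\min(c_0\delta/2,1/10)$. Then
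\begin{equation}\label{eq:mono}
 \Psi_s\le-c_0\,\delta\,a/2\qquad\text{on }\W\times[-L,L]\,.
\end{equation}
From now on, $C$ denotes positive constants independent of $L$.

Let $\xi(\w)$ be the zero of $\Psi(\w,\cdot)$ in $[-L,L]$. If there is none, put $\xi(\w):=L$ when $\Psi(\w,\cdot)>0$ and $\xi(\w):=-L$ when $\Psi(\w,\cdot)<0$. The maps $\xi$ and $\kappa(\w):=Y(\w,\xi(\w))$ are continuous, and
\begin{equation}\label{eq:uni}
 \text{$F_y(\w,\cdot)$ increases strictly up to $\kappa(\w)$ and decreases strictly after it.}
\end{equation}
Since $|n'|\le Ca$, we have $|\Psi(\w,\theta(\w))|\le Ca$. So \eqref{eq:mono} yields $|\xi-\theta|\le C$.
\smallskip

\textsc{Step 4. The linear family.}
Replacing $F(\w,\cdot)$ by its tangent line at $\kappa(\w)$ gives
\begin{equation}\label{eq:tan}
 y'=D\,y+a\,(\ep L\lb-G)\,,\qquad D:=F_y(\w,\kappa)\,,\quad G:=\big(D\kappa-F(\w,\kappa)\big)/a\,.
\end{equation}
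We have
\[
 w'=-\theta'\chi(\theta)\,n(\w,\theta)+\int_\theta^s\chi\,n'\,dr\,,\qquad Y'=-\theta'+\int_\theta^sw'e^w\,dr\,.
\]
Both are bounded by $Ca$ at $s=\xi$, because $|\xi-\theta|\le C$. Hence
\begin{equation}\label{eq:bounds}
 |\kappa|\le C\,,\qquad|D|\le Ca\,,\qquad|G-\Gamma(\xi)|\le C\,.
\end{equation}

By \eqref{eq:uni}, $D$ is the maximum of \eqref{eq:Fy}. If $|\theta|\le L-2$, we evaluate \eqref{eq:Fy} at $s=\theta-1$ when $\theta'\ge0$, and at $s=\theta+1$ when $\theta'<0$. Using \eqref{eq:n} and $0.98\tanh1-0.02>0.7$, we get
\[
 D\ge0.7\,|\theta'|-(2\delta+C_V\ep)\,a-C\ge a/2-C\,.
\]
In an orbit segment of length $T$, the integral of $a$ over the times at which $|\theta|>L-2$ is at most $T+4N$, while its integral over the whole segment is at least $2L$. So, for large $L$, along every orbit and for all $t\ge0$,
\begin{equation}\label{eq:intD}
 \int_0^tD\ge\frac12\int_0^ta-C\,(1+t)\ge\frac14\int_0^ta-C\,.
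\end{equation}

Consider the weight $a(\wt)\exp(-\int_0^tD)$ on $t\ge0$. Let $\beta(\w)$ be its integral, and let $\bar G(\w)$ be the mean of $G(\wt)$ with respect to it. By \eqref{eq:bounds} and \eqref{eq:intD}, $1/C\le\beta\le C$ and $|\bar G|\le CL$. The bounded solutions of \eqref{eq:tan} are given by $y_\lb:=\beta\,(\bar G-\ep L\lb)$, and
\begin{equation}\label{eq:K}
 y_\lb-\kappa=\ep L\beta\,(K-\lb)\,,\qquad K:=\frac{\bar G-\kappa/\beta}{\ep L}\,.
\end{equation}
By \eqref{eq:bounds}, the values of $K$ are within $C/L$ of the interval $V([-1,1])$. On the other hand, \eqref{eq:w} gives $|Y|\ge e^{0.9|z|}/C$ if $|s|\le L$ and $|z|\ge1$. So we can fix $L$ large enough to have the following properties.
\begin{enumerate}[leftmargin=24pt,label=(\alph*)]
\item $\mu_1<K<\mu_2$ on $\W$, and $|\xi-\theta|<L$.
\item If $|\vartheta(\w)|\le1/2$, then replacing $\kappa(\w)$ by $Y(\w,L)$ in the formula for $K(\w)$ gives a value below $\mu_1$, and replacing it by $Y(\w,-L)$ gives a value above $\mu_2$.
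\item If the right end is regular and $\lb=V(u_1)$, then $Y(\w,u_1L)<y_\lb(\w)$ whenever $\vartheta(\w)=1$, and $\phi=0$ for $s\ge u_1L$. The mirror property holds at a regular left end.
\item For Theorem~\ref{th:univ}, $V(s/L)=\lb_0$ for $|s|\le R$.
\end{enumerate}

In the next two steps we modify $n$ and $w$, keeping the relation $w_s=\chi\,n$. Each time, $Y,F,\Psi,\xi,\kappa,D,G,\beta,\bar G$ and $K$ are recomputed by the formulas above.
\smallskip

\textsc{Step 5. Enlargement of the window.}
For $k\in\R$, define $\xi(\w,k)$ as in Step 3, with $\Psi+k$ instead of $\Psi$, and put
\[
 \tilde K(\w,k):=\frac{\bar G(\w)-Y(\w,\xi(\w,k))/\beta(\w)}{\ep L}\,.
\]
This map is continuous, and $\tilde K(\cdot,0)=K$. It is nonincreasing in $k$, and strictly decreasing while $|\xi(\w,k)|<L$. Take two distinct points $\w_1,\w_2$ at which $|\vartheta|<1/2$ and $\vartheta'\ne0$. By (a) and (b), there are unique numbers $k_1>0>k_2$ with $\tilde K(\w_i,k_i)=\mu_i$, and they depend continuously on $P$.

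For small $\rho>0$, let $\zeta_i\colon\W\to[0,1]$ be smooth, equal to $1$ near $\w_i$, and supported in the ball $O_i$ of center $\w_i$ and radius $\rho$. Such a map is obtained by mollifying a continuous one along the flow. Let $\Pi\colon\R\to\R$ be smooth and compactly supported, with $-\rho\le\dot\Pi\le1=\dot\Pi(0)$. Put
\[
 \gamma_i:=\frac{r\,\zeta_i}{\vartheta'(\w_i)}\;\Pi\Big(\frac{\vartheta-\vartheta(\w_i)}{r}\Big)\,,\qquad\gamma:=k_1\gamma_1+k_2\gamma_2\,.
\]
If $r=r(\rho)>0$ is small enough, then, uniformly on $\W$ as $\rho\to0$,
\begin{equation}\label{eq:gamma}
 \gamma_i=o(1)\,,\qquad-o(1)\le\gamma_i'\le1+o(1)\,,\qquad\gamma_i'(\w_i)=1+o(1)\,.
\end{equation}
Moreover, the time that an orbit segment of length $1$ spends in $O_i$ is $o(1)$. This is because $\vartheta'$ is bounded away from $0$ on a fixed neighborhood of $\w_i$, while the oscillation of $\vartheta$ on $O_i$ tends to $0$.

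We replace $n$ by $n+\gamma\sech^2z$, and recompute $w$. On $\W\times[-L,L]$, the maps $w$, $Y$ and $\Psi_s$ change by $o(1)$, and $\Psi$ changes by $\gamma'+o(1)$. So $\Psi_s<0$ and \eqref{eq:uni} still hold, and the new $\xi(\w)$ is $\xi(\w,\gamma'(\w))+o(1)$.

The maps $D$ and $G$ remain bounded as $\rho\to0$, and they do not change outside $O_1\cup O_2$. Thus the integrals of their absolute changes over a time $t$ are at most $o(1)(1+t)$. By \eqref{eq:intD}, $\int_0^tD$ still grows at least linearly, and $\beta$ and $\bar G$ change by $o(1)$. Therefore the new $K(\w)$ is $\tilde K(\w,\gamma'(\w))+o(1)$. It follows from (a) and \eqref{eq:gamma} that $\min K\to\mu_1$ and $\max K\to\mu_2$. We fix $\rho$ so small that $|\vartheta|<1/2$ on $O_1\cup O_2$, that (c) persists, and that
\begin{equation}\label{eq:close}
 |\min K-\mu_1|<\rho_0\,,\qquad|\max K-\mu_2|<\rho_0\,.
\end{equation}

\textsc{Step 6. Smoothness of the inflection point.}
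The map $\xi$ may have corners along the flow when it reaches $\pm L$. We remove them by a small correction, which we describe at $L$.

Put $A(\w):=\Psi(\w,L)\sech^2(L-\theta(\w))$. By (a), $A<0$ on the compact set $\{\vartheta=-1\}$. Let $\eta(s):=-\zeta(s)\int_s^L\chi$, where $\zeta$ is smooth, vanishes for $s\le L-1$, and equals $1$ for $s\ge L-1/2$. Then $\eta$ vanishes outside $(L-1,L)$, and $\eta_s=\chi\,\eta_0$ for a smooth map $\eta_0$ which is $0$ for $s\le L-1$ and $1$ for $s\ge L-1/2$.

Given a smooth $\alpha\colon\W\to\R$, replace $w$ by $w+\alpha\,\eta$ and $n$ by $n+\alpha\,\eta_0$. By \eqref{eq:Psi}, $A$ becomes
\[
 \hat A=A+\alpha'+k\,\alpha\,,\qquad k(\w):=a(\w)\,e^{-w(\w,L)}\,\Gamma_s(L)\,.
\]
Fix a constant $k_0$ with $\int_0^T(k+k_0\psi_-)(\wt)\,dt\ge1$ for all $\w$. Let $\Theta\colon\R\to\R$ be smooth and nondecreasing, equal to $0$ near $0$, and such that $|\Theta(u)-u|\le\rho_1$ for all $u$. By Lemma~\ref{lem:lin}, we can take $\alpha$ with
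\[
 \alpha'+(k+k_0\psi_-)\,\alpha=\Theta(A)-A\,,\qquad|\alpha|+|\alpha'|=O(\rho_1)\,.
\]
As $\rho_1\to0$, the changes in $Y,\Psi,\Psi_s$ on $\W\times[-L,L]$ tend to $0$ uniformly, and so do those in $\xi,D,G,\beta$ and $\bar G$. So, for small $\rho_1$, we keep $\Psi_s<0$, \eqref{eq:uni}, the linear growth of $\int_0^tD$, (c) and \eqref{eq:close}.

Now $\hat A=\Theta(A)-k_0\psi_-\alpha$. For small $\rho_1$, this map is negative on $\{\vartheta=-1\}$, and it equals $\Theta(A)$ outside that set. Since $\min(\Theta,0)$ is smooth, so is $\min(\hat A,0)$.

Near a zero of $\hat A$, extend $\Psi$ smoothly to $s>L$ by \eqref{eq:Psi}, with $\Gamma_{ss}/\chi$ replaced by $0$. By the implicit function theorem and Taylor's formula, its zero near $L$ has the form $L+\hat AS$, with $S$ smooth and positive. Hence $\xi=L+\min(\hat A,0)\,S$ is smooth there. Where $\hat A>0$, $\xi$ is locally constant, and where $|\xi|<L$ it is smooth by the implicit function theorem.

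The mirror correction at $-L$ changes $w$ only on $(-L,-L+1)$, so it does not affect $\hat A$. After both corrections, $\xi$ and $\kappa$ are smooth on $\W$.
\smallskip

\textsc{Step 7. The family and its four values.}
The change $x=(y-\kappa)/(\ep La)$ takes \eqref{eq:F} to \eqref{eq:main}, with the smooth map
\[
 \mh(\w,x):=\frac{F(\w,\kappa+\ep La\,x)-\kappa'}{\ep La}-\frac{a'}{a}\,x\,.
\]
Put $\mc:=\mh(\cdot,0)$, $\md:=\mh_x(\cdot,0)=D-a'/a$ and $\mg:=\mh-\mc-\md\,x$. Condition \ref{cc1} is clear, and \ref{cc2} follows from the growth of $\int_0^tD$. For $\pm s\ge L$, $Y$ and $Y'$ are affine in $s$, while $\pm\Gamma$ grows quadratically. This gives \ref{cc3}. By \eqref{eq:uni}, the strict properties in \ref{cc4}--\ref{cc6} hold for every $\w$. So we have a smooth concave-convex family for each $P\in Q$.

Let $X:=(Y-\kappa)/(\ep La)$. If $\phi=0$, then \eqref{eq:sphi} shows that $V(\cdot/L)$ is a bifurcation curve, and it is equivalent to $\Lambda$. In the case of Theorem~\ref{th:univ}, \eqref{eq:sphi} and (d) give the required equation for $\lb=\lb_0$. It only remains to choose $P$.

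The linear family is \eqref{eq:tan}, written in the variable $x$. So \eqref{eq:K} gives $\hat\mu^+=\min K$ and $\hat\mu_-=\max K$. To locate $\hat\lb_-$, note that $X(\cdot,s)\ge0$ for $s\ge L$, since $\xi\le L$. So $\{X(\cdot,s)\}$ is then a $\tau_\lb^-$-copy for $\lb=V(s/L)$.

If the right end is critical, the copy $s=u_*L$ corresponds to $\lb=\lb_-$, so $\hat\lb_-\le\lb_-$. Its exponents are $0$, since $\mh_x=w'-a'/a$ on it. For $\lb>\hat\lb_-$, every bounded $\tau_\lb^-$-orbit lies on $\{\mr_\lb^-\}$ or approaches $\{\ma_\lb^-\}$, so no copy has a zero exponent. Hence $\hat\lb_-=\lb_-$ for all $P$.

If the right end is regular, the copy $s=L$ gives $\hat\lb_-\le\lb_1$. Let $\lb:=V(u_1)$. By \eqref{eq:sphi}, $\muk_\lb=X(\cdot,u_1L)$, and (c) says that $\muk_\lb<\mb_\lb$ somewhere. By Theorem~\ref{th:known}(ii) and (iv), this is impossible if $\lb>\hat\lb_-$. Hence $\lb_1-\rho_0\le\hat\lb_-\le\lb_1$.

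The value $\hat\lb_-$ is continuous in $P$. Indeed, in the variable $y$, the concave-linear field and its $y$-derivative depend continuously on $P$, uniformly on compact sets. Its bounded solutions are uniformly bounded for bounded $\lb$: from below by $y_\lb$, and from above by coercivity. The persistence of hyperbolic copies makes $\hat\lb_-$ upper semicontinuous, and taking limits of bounded solutions shows that it is lower semicontinuous. The mirror conclusions hold for $\hat\lb^+$.

Let $\Phi(P):=(\hat\lb_-,\hat\lb^+,\hat\mu^+,\hat\mu_-)$, omitting the coordinates of the critical ends. This map is continuous on $Q$. By \eqref{eq:close} and the preceding estimates, $|\Phi(P)-P|\le\rho_0$ in the maximum norm. So $P\mapsto P_0+P-\Phi(P)$ maps $Q$ into itself, and Brouwer's theorem provides a point $P$ with $\Phi(P)=P_0$. The corresponding family has the four prescribed values, which completes both proofs.
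\end{proof}

\end{document}
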